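\documentclass[aps,prc,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{``Snowballs in hell'' out of equilibrium: Exact solution of hadronic
transport for weakly bound nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hadronic transport with $\pi d\leftrightarrow\pi np$ reactions reproduces the
deuteron data at the LHC. Its agreement with the thermal and coalescence models
has been explained by chemical or kinetic equilibrium, both of which fail at
freeze-out. We solve the transport equation for a weakly bound nucleus without
assuming either. For quasi-free breakup, the product of nucleon distributions at
equal velocity is an exact solution for every mass number, flow, catalyst and
collision rate. If the breakup cross-section is reduced by a factor $F$, the
solution is an explicit average of such products. It is the thermal model at
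$F=0$ and coalescence at $F=1$. For arbitrary reactions, an exact identity gives
the difference from coalescence. In an expanding toy model we bound the final
yield on both sides by averages of the Saha yield, with constants independent of
the size of the cross-sections. For a deuteron with physical binding energy and
Fermi motion, and a typical cooling law, the constants are $0.78$ and $1.03$.
\end{abstract}

\maketitle

\section{Introduction}

The yields of light nuclei measured by ALICE in Pb+Pb collisions
\cite{Adam} admit two descriptions. The thermal model \cite{Andronic} fixes them
at $T\simeq155$~MeV, seventy times the deuteron binding energy. The coalescence
model \cite{Sato,Scheibl} assembles nuclei from nucleons at the end of the
evolution. For a pointlike nucleus with four-velocity $v$ it takes the
phase-space distribution to be the product
\begin{equation}\label{Pi}
 \Pi_A(x,v)=\prod_{j=1}^{A}f_j(x,v)
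\end{equation}
of the distributions of its constituents.

Oliinychenko, Pang, Elfner and Koch \cite{OPEK} showed by simulation that neither
picture has to be postulated. They propagated deuterons through a hadronic
afterburner with measured cross-sections and reproduced the spectrum and the
coalescence parameter $B_2$. Almost no initial deuteron survives, yet the yield
stays near its thermal value. They explained this with a toy model in relative
chemical equilibrium. They also argued that transport reduces to coalescence if
the reactions stay equilibrated until late times.

The simulations have since been extended to genuine many-body collisions, to
$A=3$ and to nuclei of finite size \cite{Staudenmaier,Sun1,Sun2}. The analytic
explanations still lean on equilibrium. The Saha equation
\cite{XuRapp,Vovchenko} assumes that it is both chemical and kinetic. Rate
equations \cite{Neidig} keep kinetic equilibrium. Continuous decoupling
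\cite{Knoll} weights local occupation numbers with an escape probability.
Ref.~\cite{Sun1} obtains Eq.~(\ref{Pi}) from transport by equating gain and loss.
However, the observed nuclei form while the nucleons are dropping out of
equilibrium. How the different mechanisms are related is still under discussion
\cite{RRTF}.

The closest precedents for our approach are two. Remler's formalism
\cite{Remler,GFR} writes the deuteron yield as a sum of the changes that nucleon
collisions make to the coalescence probability. Danielewicz and Schuck \cite{DS}
expressed cluster production through the nucleon gain terms, and Scheibl and
Heinz \cite{Scheibl} used this to justify coalescence on a freeze-out surface.
The idea that one nucleon scatters while its partner looks on belongs to these
works and to Ref.~\cite{DB}.

Here we use that idea to solve the kinetic equation of the nucleus, including its
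absorption, arbitrarily far from equilibrium. We show that the condition of
Ref.~\cite{OPEK} is unnecessary. Transport reproduces coalescence because of the
kinematics of breakup, whether the reactions are fast or slow. We then treat
reduced cross-sections, general reactions and finite binding. To our knowledge
the solutions (\ref{sol1}) and (\ref{sol2}), the identity (\ref{identity}) and
the bounds (\ref{boundA}) and (\ref{boundd}) are new. All results are analytic.

Section~\ref{sec:method} sets up the equations, Section~\ref{sec:results} solves
them, and Section~\ref{sec:summary} discusses the scope of the results. Longer
derivations are in Appendices~\ref{app:A} and \ref{app:B}.

\section{Methodology}\label{sec:method}

We consider unpolarized matter with Boltzmann statistics. Particles leave a
particlization surface $\Sigma_0$, do not return to it, and move on straight
lines between collisions. Nuclei are rare, with $d/p\simeq3\times10^{-3}$ at the
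LHC, so we neglect the effect of each nucleus on the lighter species.

\subsection{Nucleon transport}

Let $f_j(x,v)$ be the occupation number per spin state of constituent $j$ at
momentum $m_jv$. With $D=v^\mu\partial_\mu$, its Boltzmann equation is
\begin{equation}\label{nucleon}
 Df_j=G_j-\Gamma_jf_j .
\end{equation}
The gain $G_j\ge0$ and the loss rate $\Gamma_j\ge0$ include elastic scattering,
charge exchange, resonance formation and decay, and annihilation with its
inverse. They may depend in any way on the hadron distributions, including the
nucleon ones. We assume only that they are integrable along each ray
$x(\sigma)=x_0+v\sigma$, where $x_0\in\Sigma_0$ and $\sigma\ge0$.

The total optical depth that remains along a ray is
\begin{equation}
 \tau(\sigma)=\int_\sigma^\infty\Gamma_{\rm tot}\,d\sigma',\qquad
 \Gamma_{\rm tot}=\sum_j\Gamma_j ,
\end{equation}
and we write $\tau_0=\tau(0)$.

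\subsection{Reactions of nuclei}

A nucleus has mass $M=\sum_jm_j-B$, spin degeneracy $g_A$ and momentum $P=Mv$.
Its occupation number and final spectrum obey
\begin{align}
 Df_A&=I_A-\Lambda_Af_A+C_{\rm el}[f_A],\label{general}\\
 E\frac{dN_A}{d^3P}&=\frac{g_A}{(2\pi)^3}\int P\cdot d\Sigma\,f_A .
 \label{spectrum}
\end{align}
Here $I_A$ describes formation, $\Lambda_A$ breakup and $C_{\rm el}$ elastic
scattering. The integral is over a surface that lies after all collisions.

In the impulse approximation \cite{DB,Sun1} a catalyst strikes one constituent
and the others are spectators. The cross-section is multiplied by a constant
$F\le1$, fitted to breakup data. For pions, Ref.~\cite{Sun1} finds
$F\simeq0.72$ for the deuteron and $F\simeq0.51$ for $^3$He. We apply this
approximation, with a common $F$, to every process in Eq.~(\ref{nucleon}). In
particular $\pi d\leftrightarrow\Delta N$ is included.

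By the \emph{quasi-free limit} we mean the impulse approximation with vanishing
binding energy and internal momenta, and with no elastic term. The spectators
then keep the velocity $v$, and (Appendix~\ref{app:A})
\begin{align}
 Df_A&=F\sum_j\left(G_j\Phi_j-\Gamma_jf_A\right),\label{qf}\\
 \Phi_j&=\sum_\alpha b_{j\alpha}\prod_{c\in\alpha}f_c(x,v).
\end{align}
The index $\alpha$ runs over the ways of grouping the spectators into fragments
$c$, and the probabilities $b_{j\alpha}$ sum to one. For example,
$\pi t\leftrightarrow\pi nd$ and $\pi t\leftrightarrow\pi nnp$ both enter. We
speak of \emph{complete breakup} when all fragments are single baryons. Then
$\Phi_j=\Pi^{(j)}\equiv\prod_{i\ne j}f_i$. This is always so for the deuteron.

\section{Results}\label{sec:results}

\subsection{Momentum spectra}

All factors in Eq.~(\ref{Pi}) move along the same ray. The product rule and
Eq.~(\ref{nucleon}) therefore give
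\begin{equation}\label{leibniz}
 D\Pi_A=\sum_jG_j\Pi^{(j)}-\Gamma_{\rm tot}\Pi_A .
\end{equation}

Take first $F=1$ for the nucleus and all its fragments. Suppose that
$f_c=\Pi_c$ on $\Sigma_0$ for every fragment. This holds for thermal
particlization, since $B=0$. Then the solution of Eq.~(\ref{qf}) is
\begin{equation}\label{sol1}
 f_A(\sigma)=\Pi_A(\sigma)
 +e^{-[\tau_0-\tau(\sigma)]}\left[f_A(0)-\Pi_A(0)\right].
\end{equation}
The proof is by induction on $A$. Single baryons have $f_c=\Pi_c$ by definition.
If this equality holds everywhere for all fragments, each grouping $\alpha$
gives the same product, so $\Phi_j=\Pi^{(j)}$ whatever the $b_{j\alpha}$ are.
Subtracting Eq.~(\ref{leibniz}) from Eq.~(\ref{qf}) leaves
$D(f_A-\Pi_A)=-\Gamma_{\rm tot}(f_A-\Pi_A)$, which integrates to
Eq.~(\ref{sol1}). The bracket vanishes for every fragment, which closes the
induction.

Thus, after thermal particlization, $f_A=\Pi_A$ at every point of phase space and
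at all times. One solution of the nucleon problem solves the reaction network for
all nuclei.

Now let $0\le F\le1$, with complete breakup. The final distribution is
\begin{align}
 f_A(\infty)={}&F\,\Pi_A(\infty)
 +(1-F)\int_0^{\tau_0}\!d\tau\,Fe^{-F\tau}\,\Pi_A\nonumber\\
 &+e^{-F\tau_0}\left[f_A(0)-F\,\Pi_A(0)\right],\label{sol2}
\end{align}
where $\Pi_A$ under the integral is taken at the point with remaining depth
$\tau$. To see this, put $h=f_A-F\Pi_A$. The gain terms of Eqs.~(\ref{qf}) and
(\ref{leibniz}) cancel, leaving
\begin{equation}
 Dh=F\Gamma_{\rm tot}\left[(1-F)\Pi_A-h\right].
\end{equation}
Integration with the factor $e^{-F\tau}$ gives Eq.~(\ref{sol2}).

If $f_A(0)=\Pi_A(0)$, the weights of $\Pi_A$ in Eq.~(\ref{sol2}) are nonnegative
and sum to one. The outcome of transport is then coalescence at a random time.
With probability $F$ this is the end of the evolution. Otherwise it is the last
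breakup time of the nucleus, or particlization if there is none. The thermal
model and final-state coalescence are the endpoints $F=0$ and $F=1$ of one exact
solution.

For $F<1$ and any breakup channels there is also a lower bound. Set $\kappa=1$
for a single baryon and
$\kappa_A=F\min_j\sum_\alpha b_{j\alpha}\prod_{c\in\alpha}\kappa_c$. Then
\begin{equation}\label{lower}
 f_A\ge\kappa_A\Pi_A
\end{equation}
everywhere, provided that this holds on $\Sigma_0$ for the nucleus and its
fragments. Indeed, induction gives $F\Phi_j\ge\kappa_A\Pi^{(j)}$. Hence
$h=f_A-\kappa_A\Pi_A$ obeys
$Dh\ge-F\Gamma_{\rm tot}h+\kappa_A(1-F)\Gamma_{\rm tot}\Pi_A$ and stays
nonnegative.

For the deuteron $\kappa_d=F$. The bound is attained when
$\Gamma_{\rm tot}=0$ and $f_d(0)=\Pi_d(0)=0$. With the fitted $F$, quasi-free
transport gives at least $72\%$ of the coalescence spectrum at every momentum.

\subsection{Coalescence parameter $B_2$}

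Insert Eq.~(\ref{sol1}) with thermal initial data into Eq.~(\ref{spectrum}) and
divide by the two nucleon spectra. With nucleon mass $m$,
\begin{equation}\label{B2}
 B_2(v)=\frac{3(2\pi)^3}{2m}\,
 \frac{\int v\cdot d\Sigma\,f_nf_p}
 {\int v\cdot d\Sigma\,f_n\,\int v\cdot d\Sigma\,f_p}.
\end{equation}
If nucleons of velocity $v$ form a Gaussian of width $R$ in their rest frame,
this is $3\pi^{3/2}/(2mR^3)$, the known coalescence relation for a pointlike
deuteron \cite{Scheibl,Blum}. Here it follows from transport with no freeze-out
surface and no equilibrium. For $F<1$, $B_2$ is at least $F$ times
Eq.~(\ref{B2}).

Ref.~\cite{OPEK} conjectured that the change from pion to nucleon catalysis at
lower energies could contribute to a non-monotonic $B_2$. In the quasi-free limit
with $F=1$ there is no such direct effect. The catalyst appears in
Eq.~(\ref{B2}) only through the final nucleon distributions.

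The size of the nucleus is easily included in this limit. The constituents share
one velocity, so their separations stay fixed. The derivations above are
unchanged if $f_j$, $G_j$ and $\Gamma_j$ are evaluated at $x+r_j$ with constant
$r_j$. Averaging the result over the $r_j$ with the squared wave function gives
the finite-size version.

\subsection{Deuteron evolution in the afterburner stage}

\subsubsection{Chemical and kinetic freeze-out}

On the solution $f_d=f_nf_p$, formation minus breakup equals $D(f_nf_p)$. The two
rates need not be close, and either may vanish. The relation $f_d=f_nf_p$ looks
like a law of mass action, but it does not signal chemical equilibrium.

For $F=1$, the deuteron is last formed at the later of the last collisions of its
two nucleons. It therefore freezes out later than a typical nucleon. Its yield
nevertheless depends on both collision times, because the spectator keeps the
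momentum it received earlier.

Initial conditions enter Eq.~(\ref{sol2}) linearly. Multiplying the initial
deuterons by a factor $c$ changes the final distribution by exactly
$(c-1)e^{-F\tau_0}f_d(0)$. This describes the loss of memory tested in
Ref.~\cite{OPEK} with $c=0$ and $c=3$.

\subsubsection{Deuteron yield for general reactions}

We now drop the quasi-free limit and return to Eq.~(\ref{general}), with any
binding energy and any kernels of finite optical depth. Define the residual
\begin{align}
 \mathcal R={}&\sum_jG_j\Pi^{(j)}-\Gamma_{\rm tot}\Pi_A\nonumber\\
 &-\left(I_A-\Lambda_A\Pi_A+C_{\rm el}[\Pi_A]\right).\label{residual}
\end{align}
It is local and contains no gradients. Let $\mathcal P(x,v)$ be the probability
that a nucleus placed at $(x,v)$ escapes unbroken into a chosen momentum bin.
Let $N_A^{\rm coal}$ be the yield in that bin computed from the final $\Pi_A$.
Then
\begin{align}
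 N_A^{\rm coal}-N_A={}&\frac{g_AM^3}{(2\pi)^3}\int\frac{d^3v}{v^0}
 \Big[\int d^4x\,\mathcal P\,\mathcal R\nonumber\\
 &+\int_{\Sigma_0}v\cdot d\Sigma\,\mathcal P\,(\Pi_A-f_A)\Big].
 \label{identity}
\end{align}
Indeed, by Eqs.~(\ref{general}) and (\ref{leibniz}), $h=\Pi_A-f_A$ satisfies
$Dh=\mathcal R-\Lambda_Ah+C_{\rm el}[h]$. This is the linear transport equation
of a nucleus with source $\mathcal R$. Expanding in the number of elastic
collisions, each element of the source or of the initial data reaches the bin
with probability $\mathcal P$. This proves Eq.~(\ref{identity}). Only collisions
from which a nucleus can escape contribute, so the error does not accumulate over
the opaque stage.

Appendix~\ref{app:A} establishes two properties of $\mathcal R$. The first is a
converse of Eq.~(\ref{sol1}). For species-preserving scattering on a given
background, the deuteron residual vanishes for all nucleon distributions
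\emph{only} if the kernel is quasi-free with $F=1$.

The second shows why other kernels can still come close. Let the catalysts be
thermal, with $\beta^\mu=u^\mu/T$. Let the nucleons and fragments be thermal with
a different $\beta'^\mu$, and take $B=0$. For scattering reactions that obey
detailed balance,
\begin{equation}\label{twoT}
 \frac{\mathcal R}{\Pi_A}=\int\Big[\sum_jw_j(dq)-w_A(dq)\Big]
 \left[e^{(\beta-\beta')\cdot q}-1\right].
\end{equation}
Here $w_j$ and $w_A$ are the rates at which a constituent or the nucleus receives
four-momentum $q$. The rate $w_A$ includes both elastic scattering and breakup.
The residual vanishes if the inclusive cross-section is additive, however the
momentum is shared among the fragments. It also vanishes in equilibrium, for any
cross-section.

Equation~(\ref{identity}) also isolates the role of resonances. Suppose that
nucleons scatter through long-lived $\Delta$ states, while deuterons form only
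through $\pi np\to\pi d$, with an instantaneous scattering gain $G_j^0$ in place
of $G_j$. For otherwise quasi-free reactions with $F=1$,
\begin{equation}
 \mathcal R=(G_n-G_n^0)f_p+(G_p-G_p^0)f_n .
\end{equation}
Net resonance feed-down, $G_j>G_j^0$, then puts transport below coalescence.
Including $\Delta N\to\pi d$ removes the difference.

\subsubsection{Toy model with finite rates}\label{sec:toy}

To see how the yield is tied to its thermal value, consider a homogeneous gas
with Hubble flow, $V\propto t^3$, and nonrelativistic nucleons with $f_n=f_p$.
They collide at a momentum-independent rate $\Gamma(t)$ and are re-emitted
thermally,
\begin{equation}\label{toyG}
 G=\Gamma(t)\,z(t)\,e^{-\epsilon/T(t)},
\end{equation}
where $\epsilon$ is the kinetic energy. The fugacity $z(t)$ is arbitrary, so any
history of feed-down and annihilation is allowed. At the initial time $t_0$
nucleons and nuclei are thermal. Nuclei undergo complete breakup with any
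$0<F\le1$, and may scatter elastically with any cross-section.

The Saha yield at time $t$, without the binding factor, is
\begin{equation}
 Y_A(t)=g_AV\left(\frac{AmT}{2\pi}\right)^{3/2}z^A .
\end{equation}
Put $s(t)=\int_t^\infty\Gamma\,dt'$ and $\theta=t^2T$. Free streaming would keep
$\theta$ constant. We assume that, as long as collisions last,
\begin{equation}\label{nu}
 0\le\frac{d\ln\theta}{dt}\le\nu\,\frac{\Gamma}{s},\qquad 0<\nu<2 .
\end{equation}
This condition does not involve the normalization of $\Gamma$. It holds with
$\nu=1/2$ if $t^3\Gamma$ does not increase and $T$ falls at a rate between $1/t$
and $1/t^2$. In that case $\Gamma/s\ge2/t$ and $d\ln\theta/dt\le1/t$.

Define random times $t_1,\dots,t_A$ by
\begin{equation}\label{times}
 s(t_j)=\min\{s_*+X_j,\ s(t_0)\}.
\end{equation}
The $X_j$ are exponential variables of unit mean. The variable $s_*$ is zero with
probability $F$, and otherwise exponential with mean $1/(AF)$. All are
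independent. For $F=1$ the $t_j$ are the last-collision times of $A$ independent
nucleons. Angle brackets denote averages over these times.

For quasi-free breakup, Appendix~\ref{app:B} derives the exact final yield
\begin{align}
 N_A&=\av{\Omega\prod_jY_A(t_j)^{1/A}},\label{toyN}\\
 \Omega&=\left[\frac{\prod_j\theta_j^{-1/A}}
 {A^{-1}\sum_j\theta_j^{-1}}\right]^{3/2},\qquad\theta_j=\theta(t_j),
\end{align}
and the bounds
\begin{equation}\label{boundA}
 \left[\frac{e^{-\gamma\nu}}{\nu!}\right]^{3/2}e^{\av{\ln Y_A(t_1)}}
 \le N_A\le\av{Y_A(t_1)} .
\end{equation}
Here $\gamma$ is Euler's constant and $\nu!$ is the generalized factorial. For
$\nu=1/2$ the prefactor exceeds $0.77$. It is the same for every $A$, every $F$
and every size of the cross-sections.

For the deuteron we can also keep the binding energy and an arbitrary wave
function. Let $K$ be the mean kinetic energy of the relative motion, and let
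$T\ge T_{\min}$ while collisions last. Then
\begin{equation}\label{boundd}
 c_-\,e^{\av{\ln Y_d(t_1)}}\le N_d\le e^{B/T_{\min}}\av{Y_d(t_1)},
\end{equation}
where
\begin{equation}
 c_-=\left[\frac{\sin(\pi\nu/2)}{\pi\nu/2}\right]^{3/2}
 \exp\left[-\frac{K\tanh(\nu\ln2)}{T_{\min}}\right].
\end{equation}
Take $B=2.22$~MeV, $K=20$~MeV \cite{AV18}, $\nu=1/2$ and $T_{\min}=80$~MeV. The
result is
\begin{equation}\label{numbers}
 0.78\,\min_tY_d\le N_d\le1.03\,\max_tY_d ,
\end{equation}
with the extrema taken over the collision stage.

The Saha yield is known to vary only mildly through the hadronic phase, because
feed-down competes with heating and annihilation \cite{OPEK,Vovchenko,Neidig}.
Equation~(\ref{numbers}) supplies the missing step, from that curve to the final
yield. If $Y_d$ stays in a band around its value at $155$~MeV, the final yield
lies in the same band widened by $-22\%$ and $+3\%$. This is true whether the
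reactions are fast, slow or marginal.

The solution also tests momentum-integrated rate equations. For $F=1$ they read
$\dot N_A=A\Gamma(Y_A-N_A)$ and give $\av{Y_A(\max_jt_j)}$. They treat the
spectators as thermal at the last collision, unlike Eq.~(\ref{toyN}). Consider
a constant nucleon number, $\Gamma\propto t^{-3}$, $T\propto1/t$ and an opaque
start. Appendix~\ref{app:B} shows that in this case
\begin{equation}\label{ratio}
 \frac{N_A}{N_A^{\rm rate}}>1.25,\quad2.2,\quad4.5
\end{equation}
for $A=2,3,4$. These factors belong to this resonance-free example. They show
that the assumption of kinetic equilibrium can produce an error of order one that
grows with $A$.

\section{Summary and Discussion}\label{sec:summary}

We have solved the transport equation for weakly bound nuclei without assuming
equilibrium. For quasi-free breakup, coalescence is an exact solution for all
$A$. A reduced breakup cross-section turns it into the average (\ref{sol2}),
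which connects it continuously to the thermal model. For general reactions the
difference from coalescence is given by Eq.~(\ref{identity}). In an expanding
gas, the yield is confined by the Saha curve at any reaction speed.

Fragility is thus the reason why the answer is simple. A weakly bound nucleus is
destroyed when one constituent is struck, and is formed when one constituent is
scattered into place. The product of the nucleon distributions loses and gains in
exactly the same way.

The results have limits. Equations~(\ref{sol1}) and (\ref{sol2}) hold for any
flow, but need the quasi-free limit, which is poor for a tightly bound nucleus
such as $^4$He. Equation~(\ref{identity}) is general, but we have turned finite
binding into a numerical bound only for the deuteron in the toy model. The
flatness of the Saha curve depends on the resonance spectrum and is an input
here. Finally, we have taken the kinetic equation as given, as the simulations
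do. Its quantum justification when the collision rate exceeds the binding energy
\cite{Cai} is a separate question.

A direct use of Eqs.~(\ref{sol1}) and (\ref{sol2}) is to test transport codes
with many-body collisions far from equilibrium. A box calculation at equilibrium
checks only detailed balance. These solutions also check the spectator
kinematics, on which the yield at freeze-out depends.

\appendix

\section{Collision terms}\label{app:A}

\emph{Impulse approximation.} Consider all processes $X+j\to Y$, where $Y$ is any
final state. Let $d\phi$ denote invariant phase space, and $f_Y$ the product of
the occupation numbers in $Y$. For a constituent of four-momentum $p$,
\begin{align}
 \begin{pmatrix}\Gamma_j(p)\\ G_j(p)\end{pmatrix}
 ={}&\sum_{X,Y}\int\frac{d\phi_X\,d\phi_Y}{2m_j}\,|\mathcal M_j|^2
 \begin{pmatrix}f_X\\ f_Y\end{pmatrix}\nonumber\\
 &\times(2\pi)^4\delta^4(p+p_X-p_Y).
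\end{align}
The squared amplitude is averaged over the spin of $j$ and summed over the other
spins. By time reversal it is the same in both lines.

For $X+A\to Y+S$ with spectators $S$, the impulse approximation is
\begin{equation}
 \frac{|\mathcal M_A|^2}{2M}\,d\phi_S
 =F\,\frac{|\mathcal M_j|^2}{2m_j}\,dW_j(S).
\end{equation}
The probability measure $W_j$ describes the grouping and the momenta of the
spectators in the nuclear wave function. Summing over $j$ gives
\begin{align}
 \Lambda_A&=F\sum_j\int dW_j\,\Gamma_j(P-p_S),\nonumber\\
 I_A&=F\sum_j\int dW_j\,G_j(P-p_S)\prod_{c\in S}f_c(p_c).\label{IA}
\end{align}
In the quasi-free limit $p_c=m_cv$ and $P-p_S=m_jv$. Equation~(\ref{qf}) follows.

\emph{The converse.} Fix $x$ and $v$, and write
\begin{align}
 G_j&=\int g_j(dv')f_j(v'),\nonumber\\
 I_d&=\int w(dv_1,dv_2)f_n(v_1)f_p(v_2),\nonumber\\
 C_{\rm el}[f]&=\int k(dv')f(v')-\Lambda_{\rm el}f(v).
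\end{align}
The measures are finite and nonnegative, and give no weight to leaving all
velocities unchanged. Suppose that $\mathcal R=0$ for all bounded continuous
$f_n,f_p\ge0$. Products of such functions determine a measure, so
\begin{align}
 &w+k_{\rm diag}-(\Lambda_d+\Lambda_{\rm el})\,\delta_v\otimes\delta_v
 \nonumber\\
 &\quad=g_n\otimes\delta_v+\delta_v\otimes g_p
 -\Gamma_{\rm tot}\,\delta_v\otimes\delta_v .
\end{align}
Here $k_{\rm diag}$ is $k$ placed on the diagonal $v_1=v_2$. The right side
vanishes on that diagonal away from $(v,v)$, so $k=0$. As this holds for all $v$,
there is no elastic scattering and $\Lambda_{\rm el}=0$. The weight at $(v,v)$
then gives $\Lambda_d=\Gamma_{\rm tot}$, and the remainder gives
$w=g_n\otimes\delta_v+\delta_v\otimes g_p$. This is Eq.~(\ref{qf}) with $F=1$.

\emph{Two temperatures.} Let each fragment of mass number $A_c$ have
$f_c=z^{A_c}e^{-\beta'\cdot p_c}$, and let isospin partners among the catalysts
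have equal fugacities. Consider a channel in which the catalyst hands over
four-momentum $q$. Its loss term is $w(dq)\,\Pi_A$.

In the inverse process the catalyst occupation is larger by the factor
$e^{\beta\cdot q}$. The product of the final baryon occupations is
$z^Ae^{-\beta'\cdot(P+q)}=\Pi_Ae^{-\beta'\cdot q}$, for elastic scattering and
for breakup alike. Gain minus loss is therefore
$\Pi_A\,w(dq)[e^{(\beta-\beta')\cdot q}-1]$. The same calculation applies to a
single nucleon. Inserting both into Eq.~(\ref{residual}) gives Eq.~(\ref{twoT}).

\section{Solution of the toy model}\label{app:B}

\emph{The yield.} Along a ray, the comoving momentum $\mathbf y=t\mathbf p$ is
constant, where $\mathbf p$ is measured in the local rest frame. Integrating
Eq.~(\ref{nucleon}) with the gain (\ref{toyG}) gives the usual last-collision
form \cite{Sinyukov},
\begin{equation}\label{ftoy}
 f(t,\mathbf y)=\av{z(t')\,e^{-y^2/2m\theta(t')}},
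\end{equation}
where $s(t')=\min\{s(t)+X,\,s(t_0)\}$ and $X$ is exponential with unit mean.

The breakup rate does not depend on momentum, so elastic scattering drops out of
the equation for $N_A$. We may therefore use Eq.~(\ref{sol2}), with $\tau=As$.
Its weights are the distribution of $\min\{s_*,s(t_0)\}$. Inserting
Eq.~(\ref{ftoy}) for each constituent gives
\begin{equation}
 f_A(\infty)=\av{\prod_jz(t_j)\,e^{-y^2/2m\theta_j}} .
\end{equation}
Since $\mathbf P=A\mathbf p$, the Gaussian integral yields
\begin{equation}
 N_A=g_AA^3\frac{V}{t^3}
 \av{\Big(\frac{m}{2\pi\sum_j\theta_j^{-1}}\Big)^{3/2}\prod_jz(t_j)} .
\end{equation}
This is Eq.~(\ref{toyN}).

\emph{The bounds.} The inequality between geometric and arithmetic means gives
$\Omega\le1$ and $\prod_jY_A(t_j)^{1/A}\le A^{-1}\sum_jY_A(t_j)$. The $t_j$ are
identically distributed, so the upper bound in Eq.~(\ref{boundA}) follows.

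Jensen's inequality gives $\ln N_A\ge\av{\ln Y_A(t_1)}+\av{\ln\Omega}$. To bound
the last term, fix $s_*$ and put $\xi_j=\nu\ln X_j$. By Eqs.~(\ref{nu}) and
(\ref{times}), $-\ln\theta_j=h(\xi_j)$ for a function $h$ with slope between $0$
and $1$. Concavity of the logarithm gives
\begin{equation}
 \tfrac23\av{\ln\Omega}\ge\av{h}-\ln\av{e^h}.
\end{equation}
Both $h$ and $\xi-h$ are nondecreasing in $\xi$, so their exponentials are
nonnegatively correlated. Hence
\begin{equation}
 \av{e^\xi}\ge\av{e^h}\av{e^{\xi-h}}\ge\av{e^h}e^{\av{\xi}-\av{h}} .
\end{equation}
It follows that
$\av{h}-\ln\av{e^h}\ge\av{\xi}-\ln\av{e^\xi}=-\gamma\nu-\ln\nu!$. This holds for
every $s_*$ and proves the lower bound.

\emph{Finite binding.} We use Eq.~(\ref{IA}), with $\Gamma$ independent of the
off-shell energy and $G$ given by Eq.~(\ref{toyG}), as detailed balance requires.
The spectator has momentum $\mathbf p=\mathbf P/2+\mathbf k$, where $\mathbf k$
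has distribution $W$ and $K=\int dW\,k^2/m$. The struck nucleon has
$\epsilon=P^2/4m-B-p^2/2m$. Thus
\begin{equation}\label{Ndot}
 \dot N_d=2F\Gamma\Big[3Vz\!\int\!dW\!\int\!\frac{d^3P}{(2\pi)^3}\,
 e^{-\epsilon/T}f(\mathbf p)-N_d\Big].
\end{equation}

Insert Eq.~(\ref{ftoy}), and set $T'=\theta(t')/t^2\le T$ and
$\mathbf P=2(\mathbf p-\mathbf k)$. The exponent becomes
\begin{equation}
 \frac BT-\frac{p^2}{2m}\Big(\frac1T+\frac1{T'}\Big)
 +\frac{2\,\mathbf p\cdot\mathbf k-k^2}{mT}.
\end{equation}
Completing the square in $\mathbf p$ shows that the quasi-free result is
multiplied by
\begin{equation}
 \chi=\int dW\,e^{(B-\zeta k^2/m)/T},\qquad\zeta=\frac{T-T'}{T+T'} .
\end{equation}

On integrating Eq.~(\ref{Ndot}) in time, $s(t)$ is exponential with mean
$1/(2F)$, and $s(t')$ exceeds it by a unit exponential. Both are cut off at
$s(t_0)$. These are the smaller and the larger of the two variables in
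Eq.~(\ref{times}). Indeed, $|X_1-X_2|$ is a unit exponential independent of
$\min_jX_j$, and $s_*+\min_jX_j$ has the Laplace transform
\begin{equation}
 \Big[F+(1-F)\frac{2F}{2F+\lambda}\Big]\frac{2}{2+\lambda}
 =\frac{2F}{2F+\lambda}.
\end{equation}
Surviving initial deuterons have $t_1=t_2=t_0$ and $\chi=e^{B/T(t_0)}$. Therefore
\begin{equation}
 N_d=\av{\sqrt{Y_d(t_1)Y_d(t_2)}\;\Omega\,\chi}.
\end{equation}

Since $\zeta\ge0$, we have $\chi\le e^{B/T_{\min}}$, which gives the upper bound
in Eq.~(\ref{boundd}). Jensen's inequality gives
$\ln\chi\ge-\zeta K/T_{\min}$.

For the lower bound put $\ell=\frac12|\ln(\theta_1/\theta_2)|$. Then
$\Omega=(\cosh\ell)^{-3/2}$ and $\zeta=\tanh\ell$. Equation~(\ref{nu}) implies
$\ell\le\nu|L|/2$, where $L=\ln(X_1/X_2)$. This variable satisfies
$\av{|L|}=2\ln2$ and $\av{e^{aL}}=a!\,(-a)!=\pi a/\sin\pi a$ for $|a|<1$. By
concavity,
\begin{equation}
 \av{\zeta}\le\tanh(\nu\ln2),\quad
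 \av{\ln\cosh\ell}\le\ln\frac{\pi\nu/2}{\sin(\pi\nu/2)} .
\end{equation}
Combining these with
$\ln N_d\ge\av{\ln Y_d(t_1)}+\av{\ln\Omega}+\av{\ln\chi}$ proves
Eq.~(\ref{boundd}). For $\nu=1/2$, $\tanh(\nu\ln2)=1/3$, and the two factors in
$c_-$ are $0.854$ and $0.920$.

\emph{Rate equations.} In the example, $\theta\propto s^{-1/2}$ and
$z\propto\theta^{-3/2}$. Hence $Y_A=Y_*s^{a}$, with $a=3(A-1)/4$ and $Y_*$
constant. For $s(t_0)\to\infty$ the rate equation gives
$N_A^{\rm rate}=Y_*\,a!/A^a$.

Equation~(\ref{toyN}) and the inequality
$A^{-1}\sum_j\sqrt{X_j}\le(A^{-1}\sum_jX_j)^{1/2}$ give
\begin{align}
 \frac{N_A}{Y_*}
 &=\av{\Big(\frac1A\sum_j\sqrt{X_j}\Big)^{-3/2}\prod_jX_j^{3/4}}\nonumber\\
 &\ge A^{3/4}\left[(3/4)!\right]^A\frac{[7(A-1)/4]!}{(7A/4-1)!}.
\end{align}
In the last step we used that, with the weight $\prod_jX_j^{3/4}$, the sum of the
$X_j$ has a gamma distribution of shape $7A/4$. For $A=2,3,4$ the right side is
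$0.687$, $0.585$ and $0.518$. The values of $a!/A^a$ are $0.546$, $0.256$ and
$0.113$. This proves Eq.~(\ref{ratio}).

\end{document}
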